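\documentclass[journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sys}{\operatorname{sys}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Translation-Invariant Quantum Codes Have\\ Threshold Bounds Independent of Check Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that translation symmetry guarantees a noise threshold for quantum codes, however heavy their checks are.
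Take any translation-invariant CSS code on $\Z^D$ with $q$ qubits per site, and place it on growing tori so that its distance is superlogarithmic.
Then its erasure threshold is at least $1/(2q)$, and its bit-flip threshold is at least $1/(64q^2)$.
The erasure bound is asymptotically optimal in $q$.
Earlier general bounds tend to zero as the check weight grows.

In particular, Haah's cubic code and all bivariate bicycle codes with fixed coprime polynomials have erasure threshold at least $1/4$.
We also answer, in the negative, the question of whether self-duality forces all bivariate bicycle codes to share the same thresholds.
When the polynomials may depend on the size of the torus, an explicit family with checks of weight $18$ has erasure threshold at most $0.44$, and larger constant weights give thresholds arbitrarily close to zero.
The lower bounds come from a conservation law for the pivots of Gaussian elimination and a differential inequality for the clusters that these pivots define.
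\end{abstract}

\section{Introduction}

\subsection{Overview}
The threshold of a family of quantum codes is the noise level below which its logical error probability vanishes.
For the toric code, the threshold can be studied through planar statistical mechanics~\cite{DKLP,SBD}.
For most other families, rigorous lower bounds come from the sparsity of the checks.

Kovalev and Pryadko~\cite{KP} showed that every family with bounded check weight, bounded qubit degree, and superlogarithmic distance has a positive threshold (see also~\cite{Gottesman}).
The strongest general form of this result that we know is due to Dumer, Kovalev, and Pryadko~\cite{DKP}.
For Calderbank-Shor-Steane (CSS) codes with checks of weight at most $w$, they obtain an erasure threshold of at least $1/(w-1)$ and a bit-flip threshold at least of order $1/w^2$.

Both bounds vanish as $w$ grows, and neither uses any symmetry of the code.
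Yet many codes of current interest are invariant under a large group of translations.
This article asks what that symmetry implies about the threshold.
Our main result is that it removes the dependence on $w$ altogether.

\begin{theorem*}
Fix a translation-invariant CSS code on $\Z^D$ with $q$ qubits per site, and place it on a sequence of tori whose shortest periods tend to infinity.
If the minimum distance grows faster than the logarithm of the blocklength, then the erasure threshold is at least $1/(2q)$ and the bit-flip threshold is at least $1/(64q^2)$.
\end{theorem*}

The bounds do not depend on the dimension $D$, or on the number, weight, or range of the checks.
The constant in $1/(2q)$ cannot be improved as $q\to\infty$.

\subsection{Two-Block Codes}
An abelian two-block code is specified by two elements $a,b$ of the group algebra of a finite abelian group~\cite{LP}.
The class contains the toric code, generalized bicycle codes~\cite{KPbicycle}, Haah's cubic code~\cite{Haah}, and bivariate bicycle codes~\cite{Bravyi}.
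In each of these codes, a permutation of the qubits exchanges the $X$ checks with the $Z$ checks.

This self-duality suggests that all such families of vanishing rate have essentially the same thresholds.
On the erasure channel, it relates the erasure probabilities $p$ and $1-p$ (see~\cite{MGP}), which singles out the value $1/2$.
English et al.~\cite{English} develop the corresponding argument for bit flips.
Assuming that the phase transition is unique, they obtain the threshold $1/(2+\sqrt2)$ under postselection and the estimate $0.110$ without it.
Simulations of particular families agree well with these values.
For example, Pandey~\cite{Pandey} reports an erasure threshold of $0.488$ for bivariate bicycle codes under a suboptimal decoder.

These works leave open whether the self-dual values hold for the whole class and, failing that, whether any common lower bound does.
The theorem above, with $q=2$, gives the lower bound $1/4$ whenever $a$ and $b$ are fixed Laurent polynomials.
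For the weight-six polynomials of~\cite{Bravyi} and for Haah's code, the bounds from~\cite{DKP} are $1/5$ and $1/7$, respectively.
Our second result shows that both questions have a negative answer for the whole class.

\begin{theorem*}
For every odd $m\ge3$, there is an explicit family of bivariate bicycle codes with check weight $4m-2$, two logical qubits, and distance $\Omega(\sqrt N)$ at blocklength $N$, whose erasure, bit-flip, and postselected thresholds are all at most $\sqrt{2\log(m)/m}$.
For $m=5$, the erasure threshold is at most $0.44$.
\end{theorem*}

The two results are separated by torsion.
The polynomials in the second theorem contain group elements of orders $2$ and $m$.
For two-block codes of bounded weight over groups with no small subgroups, we show that the bound $1/4$ remains valid.

\subsection{Outline of the Proof}
Order the checks lexicographically, and perform Gaussian elimination on the syndromes of the erased qubits.
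Each erased qubit creates at most one pivot.
Since translations preserve the order, any given check is therefore a pivot with probability at most $qp$, whatever the check weights are.
This is an instance of the mass-transport principle~\cite{LyonsPeres}.
Transitivity is likewise used in~\cite{KKMPSU} to turn a conservation law for erasures into a statement about one coordinate.

Next, we split the erased qubits into the smallest groups whose sets of pivots are disjoint, and call these groups clusters.
To express a given syndrome in terms of erased qubits, one absorbs clusters one at a time until a check is reached that is not a pivot.
By Harris's inequality~\cite{Harris}, the absorbed clusters are stochastically no larger than independent ones.
The same procedure describes how clusters merge when one more qubit is erased.
This gives a differential inequality for cluster sizes, in the spirit of Aizenman and Newman~\cite{AN}, and it yields exponential tails for $qp<1/2$.
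The process resembles parking on a random tree, which has a phase transition at density $1/2$~\cite{LackPan,CC}, although we use no results about that model.

Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:minimal} proves the tail bound on the infinite lattice, and Section~\ref{sec:main} transfers it to finite codes.
Section~\ref{sec:apps} treats two-block codes, including the families with small thresholds.
Sections~\ref{sec:disc} and~\ref{sec:concl} discuss the hypotheses and what remains open.

\section{Preliminaries}
\label{sec:prelim}
We use the following conventions.
\begin{itemize}
\item We write $[q]=\{1,\dots,q\}$, and logarithms are natural.
\item A binary vector is identified with its support.
\item $E$ denotes the random set that contains each qubit independently with probability $p$.
\item All codes encode at least one qubit.
\end{itemize}
We also use Harris's inequality~\cite{Harris}: two nondecreasing functions of $E$ have nonnegative covariance.

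\subsection{CSS Codes and Thresholds}
\label{sec:css}
A CSS code of length $N$ is given by binary matrices $H_X,H_Z$ with $N$ columns and $H_XH_Z^T=0$.
An \emph{$X$-logical} is a vector of $\ker H_Z$ outside the row space of $H_X$, and a $Z$-logical is defined symmetrically.
The distance $\dmin$ is the least weight of a logical.
An erased set can be corrected if and only if it contains no logical.

The \emph{erasure threshold} of a sequence of codes is the supremum of the $p$ for which $E$ can be corrected with probability tending to one.
Now suppose instead that each qubit is flipped independently with probability $\epsilon\le1/2$.
The \emph{bit-flip threshold} is the supremum of the $\epsilon$ for which the syndrome allows one to recover the error, modulo the row space of $H_X$, with probability tending to one.
The \emph{postselected threshold} is the supremum of the $\epsilon$ for which the error, conditioned to have zero syndrome, is a logical with probability tending to zero.

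A \emph{circuit} of a matrix is a minimal nonempty set of columns that sums to zero.
Every kernel vector is a disjoint union of circuits.
Hence every logical contains a circuit that is itself a logical, and this circuit has size at least $\dmin$.

\subsection{Translation-Invariant Codes}
We use the polynomial description of~\cite{HaahCMP}.
Let $H$ be an $s\times q$ matrix over the ring $\F[\Z^D]$ of Laurent polynomials.
We view it as an infinite binary matrix with columns indexed by the \emph{bits} $J=\Z^D\times[q]$ and rows indexed by the \emph{checks} $\Z^D\times[s]$.
The column $h_{(v,i)}$ is the translate of $h_{(0,i)}$ by $v$.
Let $r\geq1$ be an integer such that each $h_{(0,i)}$ is supported in $[-r,r]^D\times[s]$.
The syndrome of a finite set $T\subset J$ is $\partial T=\sum_{j\in T}h_j$.

\begin{definition}
Let $\sigma$ be a nonzero, finitely supported vector indexed by the checks.
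A finite set $T\subset J$ is a \emph{minimal solution} for $\sigma$ if $\partial T=\sigma$ and the columns $h_j$, $j\in T$, are linearly independent.
\end{definition}

For a subgroup $\Gamma\subset\Z^D$ of finite index, let $H^\Gamma$ be the reduction of $H$ to the torus $\Z^D/\Gamma$.
It has $N=q|\Z^D/\Gamma|$ columns.
The least Euclidean norm of a nonzero element of $\Gamma$ is denoted by $\sys(\Gamma)$.
A \emph{translation-invariant CSS code} with $q$ qubits per site is a pair $H_X,H_Z$ of such matrices, each with $q$ polynomial columns, whose binary rows are mutually orthogonal.
Every $\Gamma$ then gives a finite CSS code $(H_X^\Gamma,H_Z^\Gamma)$.

\subsection{Abelian Two-Block Codes}
Let $G$ be a finite abelian group, let $R=\F[G]$, and let $a,b\in R$.
The two-block code has $N=2|G|$ qubits.
A bit-flip error is a pair $(u,v)\in R^2$, its syndrome is $au+bv$, and the $X$-stabilizers are the pairs $(bg,ag)$ with $g\in R$.
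The phase-flip problem is the same after inverting all group elements and exchanging the two blocks.
The check weight is the total number of terms in $a$ and $b$.
The code is a \emph{generalized bicycle code} if $G$ is cyclic, and a \emph{bivariate bicycle code} if $G$ is a product of two cyclic groups.

\section{Minimal Solutions of Translation-Invariant Systems}
\label{sec:minimal}
Throughout this section, $H$ is a fixed matrix over $\F[\Z^D]$ with $q$ columns, and $\rho=qp<1$.

Order the checks lexicographically, and define the \emph{pivot} of a nonzero, finitely supported vector to be the first check in its support.
For a finite-dimensional space $V$ of such vectors, let $\Lambda(V)$ be the set of pivots of its nonzero elements.
By Gaussian elimination, $|\Lambda(V)|=\dim V$.
If several nonzero vectors have distinct pivots, then the first of these is the pivot of their sum.
Hence spaces with pairwise disjoint pivot sets form a direct sum, whose pivot set is the union of theirs.

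For a finite $S\subset J$, let $\spn(S)$ be the span of its columns and let $\Lambda(S)=\Lambda(\spn(S))$.
We write $\Lambda(S,\sigma)$ when one more vector $\sigma$ is included in the span.
A partition of $S$ is \emph{separated} if its parts have pairwise disjoint pivot sets.
The one-part partition is separated, and so is the common refinement of two separated partitions.

\begin{definition}
The \emph{clusters} of $S$ are the parts of its finest separated partition.
For a bit $j$, let $c_S(j)$ be the size of the cluster that contains $j$.
For a check $x$, let $c_S(x)$ be the size of the cluster $C$ with $x\in\Lambda(C)$.
Each is zero if there is no such cluster.
\end{definition}

\begin{lemma}
\label{lem:clusters}
Let $A\subseteq S$.
\begin{enumerate}[a)]
\item Every cluster of $A$ lies in a cluster of $S$. Thus $c_S(j)$ and $c_S(x)$ are nondecreasing in $S$.
\item $A$ is a union of clusters of $S$ if and only if $\Lambda(A)\cap\Lambda(S\setminus A)=\emptyset$. In that case, the clusters of $S$ are those of $A$ together with those of $S\setminus A$.
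\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A separated partition of $S$ restricts to a separated partition of $A$, which proves a).
If $A$ is a union of clusters, then $\Lambda(A)$ and $\Lambda(S\setminus A)$ are unions of the pivot sets of different clusters, so they are disjoint.
Conversely, if they are disjoint, then the clusters of $A$ and of $S\setminus A$ form a separated partition of $S$.
By a), it is the finest one.
\end{IEEEproof}

Let $c(j)$ be the supremum of $c_{E\cap B}(j)$ over all finite $B\subset J$.
Define a random variable $Y$, with values in $\{0,1,\dots,\infty\}$, by
\begin{align*}
\Pr(Y\ge k)=\sum_{i=1}^q\Pr\big(c((0,i))\ge k\big),\qquad k\ge1 .
\end{align*}
This is a valid definition because the right side equals $\rho$ when $k=1$.
Also, let $B_M=[-M,M]^D\times[q]$ and $E_M=E\cap B_M$.
The following conservation law is the only step of this section that uses translation invariance.

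\begin{lemma}
\label{lem:conservation}
Let $\varphi$ be nondecreasing and eventually constant, with $\varphi(0)=0$.
\begin{enumerate}[a)]
\item With the sum taken over the clusters $C$ of $E_M$,
\begin{align*}
\lim_{M\to\infty}\frac{1}{(2M+1)^{D}}\,\E\sum_C|C|\varphi(|C|)=\E\varphi(Y).
\end{align*}
\item For every check $x$ and finite $B\subset J$, the variable $c_{E\cap B}(x)$ is stochastically dominated by $Y$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Translations preserve the order of the checks, so they map clusters to clusters.
The sum in a) equals $\sum_{j\in B_M}\varphi(c_{E_M}(j))$.
By Lemma~\ref{lem:clusters}(a), the term for $j=(v,i)$ has mean at most $\E\varphi(c((0,i)))$.
If $\|v\|_\infty\le M-\ell$, it has mean at least $\E\varphi(c_{E_\ell}((0,i)))$.
Letting $M\to\infty$ and then $\ell\to\infty$ proves a).

For b), choose $\ell$ with $B\subseteq B_\ell$.
If $\|v\|_\infty\le M-\ell$, then $c_{E_M}(x+v)\ge c_{E\cap(B+v)}(x+v)$.
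Summing over these $v$, and letting $y$ range over all checks, gives
\begin{align*}
&(2(M-\ell)+1)^D\,\E\varphi(c_{E\cap B}(x))\le\E\sum_y\varphi(c_{E_M}(y))\\
&\qquad=\E\sum_C|\Lambda(C)|\varphi(|C|)\le\E\sum_C|C|\varphi(|C|).
\end{align*}
By a), $\E\varphi(c_{E\cap B}(x))\le\E\varphi(Y)$.
Now take $\varphi$ to be the indicator of $[k,\infty]$.
\end{IEEEproof}

\begin{definition}
The \emph{reduction} of a finitely supported vector $\sigma$ by a finite set $S\subset J$ is the following procedure.
Start with $A_0=\emptyset$.
Given a union $A_k$ of clusters of $S$, stop if $\sigma\in\spn(A_k)$.
Otherwise, let $x$ be the unique element of $\Lambda(A_k,\sigma)\setminus\Lambda(A_k)$.
Stop if $x\notin\Lambda(S)$.
Otherwise, let $C_{k+1}$ be the cluster with $x\in\Lambda(C_{k+1})$, and put $A_{k+1}=A_k\cup C_{k+1}$.
\end{definition}

Each step absorbs a new cluster, because $x\notin\Lambda(A_k)$.
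Let $\tau$ be the number of clusters absorbed, and let $A=A_\tau$.
Under either stopping rule,
\begin{align}
\label{eq:separated}
\Lambda(A,\sigma)\cap\Lambda(S\setminus A)=\emptyset .
\end{align}

\begin{lemma}
\label{lem:reduction}
Consider the reduction of $\sigma$ by $S$.
\begin{enumerate}[a)]
\item Every minimal solution for $\sigma$ that lies in $S$ lies in $A$.
\item Let $S=E\cap B$ with $B$ finite. The reduction can be coupled with independent copies $Y_1,Y_2,\dots$ of $Y$ so that $|C_k|\le Y_k$ for all $k\le\tau$. In particular, $\tau\le\tau^*$, where $\tau^*=\min\{k:Y_k=0\}-1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $T\subseteq S$ be a minimal solution.
The vector $\partial(T\setminus A)=\sigma+\partial(T\cap A)$ lies in both of the spaces that appear in~\eqref{eq:separated}, so it is zero.
By independence, $T\setminus A=\emptyset$.

For b), fix a possible history $C_1,\dots,C_k$, with union $A_k$.
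By Lemma~\ref{lem:clusters}(b), the reduction begins with this history exactly when
\begin{align*}
A_k\subseteq E\quad\text{and}\quad\Lambda(A_k)\cap\Lambda(S\setminus A_k)=\emptyset .
\end{align*}
The first event is independent of $S\setminus A_k=E\cap(B\setminus A_k)$, and the second is decreasing in this set.
If $\sigma\in\spn(A_k)$, nothing more is absorbed.
Otherwise, the history determines the next check $x$, and the next absorbed size is $c_{S\setminus A_k}(x)$, where zero means that the reduction stops.
This size is nondecreasing in $S\setminus A_k$.
By Harris's inequality, its conditional law given the history is dominated by its unconditional law, which is dominated by that of $Y$ by Lemma~\ref{lem:conservation}(b).
The coupling can therefore be built one step at a time.
\end{IEEEproof}

Reducing $\sigma=h_j$ shows which clusters can merge when bit $j$ is added to $S$.
So Lemma~\ref{lem:reduction}(b) bounds the growth of $Y$ with $p$ in terms of $Y$ itself.
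Integrating this bound gives the following.

\begin{lemma}
\label{lem:moment}
Let $0<\rho<1/2$ and $e^{-\lambda}=4\rho(1-\rho)$.
Then $\E\big[e^{\lambda Y};\,Y\ge1\big]\le1/2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:moment}.
\end{IEEEproof}

\begin{theorem}
\label{thm:tail}
Let $H$ be any matrix over $\F[\Z^D]$ with $q$ columns, let $\sigma\ne0$, and let $\omega\ge1$.
\begin{enumerate}[a)]
\item If $0<\rho=qp<1/2$, then $E$ contains a minimal solution for $\sigma$ of size at least $\omega$ with probability at most $2\,(4\rho(1-\rho))^\omega$.
\item There are at most $2\,(4q)^\omega$ minimal solutions for $\sigma$ of size $\omega$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
It is enough to consider solutions inside a finite set $B$.
Reduce $\sigma$ by $E\cap B$.
By Lemmas~\ref{lem:reduction}(b) and~\ref{lem:moment},
\begin{align*}
\E e^{\lambda|A|}\le\E\prod_{k\le\tau^*}e^{\lambda Y_k}\le(1-\rho)\sum_{k\ge0}2^{-k}\le2 .
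\end{align*}
Part a) follows from Lemma~\ref{lem:reduction}(a) and Markov's inequality.
If $B$ contains $n_\omega$ minimal solutions of size $\omega$, then the probability in a), for solutions inside $B$, is $n_\omega p^\omega+O(p^{\omega+1})$.
Dividing by $p^\omega$ and letting $p\to0$ proves b).
\end{IEEEproof}

\section{Main Results}
\label{sec:main}
A finite torus has no translation-invariant order.
However, after a small fraction of its bits is removed, a circuit on a large torus lifts to a minimal solution on $\Z^D$.
This gives the following bounds.

\begin{proposition}
\label{prop:torus}
Fix $H$ and $\delta\in(0,1)$.
If $\sys(\Gamma)$ is large enough, then the following hold for every $\omega\ge2$.
\begin{enumerate}[a)]
\item If $0<qp<1/2$ and $\beta=4qp(1-qp)$, then $E$ contains a circuit of $H^\Gamma$ of size $\omega$ with probability at most $2N^2e^{\delta\omega}\beta^{(1-\delta)\omega-1}$.
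\item $H^\Gamma$ has at most $2N^2(4qe^\delta)^\omega$ circuits of size $\omega$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:torus}.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
Fix a translation-invariant CSS code with $q$ qubits per site, and let $\sys(\Gamma_n)\to\infty$.
Suppose that the resulting finite codes have lengths $N_n$ and distances $d_n$ with $d_n/\log N_n\to\infty$.
\begin{enumerate}[a)]
\item If $p<1/(2q)$, then the erased set cannot be corrected with probability $O(N_n^2e^{-cd_n})$ for some $c>0$.
\item If $\epsilon\le1/2$ and $8q\sqrt{\epsilon(1-\epsilon)}<1$, then minimum-weight decoding of bit flips fails with probability $O(N_n^2e^{-cd_n})$ for some $c>0$.
\end{enumerate}
Thus the erasure threshold is at least $1/(2q)$, and the bit-flip threshold is at least $1/(64q^2)$.
\end{theorem}
\begin{IEEEproof}
If $E$ cannot be corrected, then it contains a circuit of $H_X^{\Gamma_n}$ or $H_Z^{\Gamma_n}$ of size at least $d_n$.
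Since $\beta<1$, we can choose $\delta$ with $e^\delta\beta^{1-\delta}<1$.
Summing Proposition~\ref{prop:torus}(a) over $\omega\ge d_n$ proves a).

For b), we use the standard reduction to circuits~\cite{DKP}.
Let $F$ be the error, and let $F'$ be a vector of least weight with the same syndrome.
If decoding fails, then $F+F'$ is a logical, so it contains a circuit $T$ with $|T|\ge d_n$.
Since $F'+T$ is no lighter than $F'$, at least half of $T$ lies in $F$.
For a fixed $T$, this has probability at most $(2\sqrt{\epsilon(1-\epsilon)})^{|T|}$.
Choose $\delta$ with $8qe^\delta\sqrt{\epsilon(1-\epsilon)}<1$, and sum over $T$ using Proposition~\ref{prop:torus}(b).
\end{IEEEproof}

Part b) applies equally to phase flips.

\begin{remark}
The constant in a) is optimal for large $q$.
Consider the $q$-dimensional toric code with qubits on the edges of a cubic torus.
It has $q$ qubits per site, and a cycle that winds once around the torus is a logical.
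Above the bond percolation threshold $p_c(\Z^q)$, the erased edges contain such a cycle with high probability, by static renormalization~\cite[Section 7.4]{Grimmett}.
Moreover, $p_c(\Z^q)=(1+o(1))/(2q)$ as $q\to\infty$~\cite{Kesten}.
\end{remark}

\section{Applications}
\label{sec:apps}

\subsection{Two-Block Codes with Fixed Polynomials}

\begin{theorem}
\label{thm:fixed}
Let $a,b\in\F[\Z^D]$ be coprime.
Consider their two-block codes on $\Z_L^D$, along any sequence $L\to\infty$ for which these codes encode a qubit.
Then the erasure threshold is at least $1/4$, and the bit-flip threshold is at least $1/256$.
\end{theorem}
\begin{IEEEproof}
We recall why the distance is $\Omega(L)$.
A circuit of size $\omega$ is connected through shared checks.
So, if $2r(\omega+1)<L$, it lifts to a finite solution of $au+bv=0$ in $\F[\Z^D]$.
This ring has unique factorization, so $(u,v)=(bg,ag)$ for some $g$, and the circuit is a stabilizer.
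Now apply Theorem~\ref{thm:main} with $q=2$.
\end{IEEEproof}

The theorem covers the polynomials $a=x^3+y+y^2$ and $b=y^3+x+x^2$ of~\cite{Bravyi}.
It also covers Haah's code, where $a=1+x+y+z$ and $b=1+xy+yz+zx$.
In both cases $a$ is irreducible and does not divide $b$.

\subsection{Groups Without Small Subgroups}
The polynomials of a two-block code are often chosen separately for each length.
Such a code can still be viewed as a local code on a torus whose dimension is bounded by the check weight~\cite{Arnault}.
A compactness argument then gives the following.

\begin{theorem}
\label{thm:prime}
Consider a sequence of two-block codes over abelian groups $G_n$, with bounded check weight and $d_n/\log N_n\to\infty$.
If the least prime factor of $|G_n|$ tends to infinity, then the erasure threshold is at least $1/4$, and the bit-flip threshold is at least $1/256$.
\end{theorem}
\begin{IEEEproof}
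See Appendix~\ref{app:prime}.
\end{IEEEproof}

In particular, this applies to generalized bicycle codes over cyclic groups of prime order.

\subsection{Bivariate Bicycle Codes with Small Thresholds}
\label{sec:small}
Fix an odd integer $m\ge3$.
For $L\ge2$, let $G=\Z_{2L}\times\Z_{mL}$, with generators $x$ and $y$.
Put
\begin{align*}
t=x^L,\qquad z=y^L,\qquad f=1+z+\dots+z^{m-1}.
\end{align*}
Let $\mathcal Q(m,L)$ be the bivariate bicycle code given by
\begin{align}
\label{eq:code}
a=1+t+f(x+t),\qquad b=1+z+f(1+y).
\end{align}
Its length is $4mL^2$.
Since $a$ has $2m$ terms and $b$ has $2m-2$, its check weight is $4m-2$.
Let $\pi\colon R\to\F[\Z_{2L}\times\Z_L]$ be the ring homomorphism that sets $z=1$.

\begin{lemma}
\label{lem:params}
$\mathcal Q(m,L)$ encodes two qubits and has distance at least $L$.
\end{lemma}
\begin{IEEEproof}
Since $m$ is odd, $f^2=f$ and $R=fR\oplus(1+f)R$.
On the second summand, $b$ acts as $1+z$, which is invertible there because
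\begin{align*}
(1+z)(z+z^3+\dots+z^{m-2})=1+f .
\end{align*}
Hence every solution of $au+bv=0$ in that summand is a stabilizer.
The map $\pi$ vanishes on $(1+f)R$ and is an isomorphism on $fR$.
Also, $\pi(a)=1+x$ and $\pi(b)=1+y$.
Thus $\pi$ identifies the logical classes with those of the toric code on a $2L\times L$ torus.
Finally, $\pi$ does not increase weight.
\end{IEEEproof}

Call the cosets of $\langle t,z\rangle$ \emph{cells}.
They form the torus $\Z_L^2$, and each carries $4m$ qubits.
The element $\bar f=(1+t)f$ is the sum of the elements of $\langle t,z\rangle$, so $g\bar f$ depends only on the cell of $g\in G$.
Using $(1+t)^2=0$ and $(1+z)f=0$, we find that
\begin{align}
a(1+t)&=\bar f(1+x),\label{eq:hor}\\
a(1+z)+b(1+t)&=\bar f(1+y).\label{eq:ver}
\end{align}
For $g\in G$, call $g(1+t,0)$ a \emph{horizontal piece} and $g(1+z,1+t)$ a \emph{vertical piece} of the cell of $g$.
By~\eqref{eq:hor} and~\eqref{eq:ver}, their syndromes are the boundaries of the two edges that lead from this cell to its right and upper neighbors.
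Each edge thus has many representatives of weight $2$ or $4$, although the checks are heavy.

For each cell, let $V\subseteq\F^2$ consist of the pairs $(i,j)$ such that $E$ contains a sum of pieces of the cell with $i$ horizontal and $j$ vertical terms, counted modulo $2$.
The sets $V$ are subspaces, and they are independent and identically distributed over the cells.

\begin{lemma}
\label{lem:perc}
If $\Pr(V=\F^2)>\Pr(V=0)$, then $E$ contains an $X$-logical of $\mathcal Q(m,L)$ with probability tending to one as $L\to\infty$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:perc}.
\end{IEEEproof}

The next lemma collects two standard comparisons between noise models.

\begin{lemma}
\label{lem:compare}
Suppose that, at erasure probability $p$, the set $E$ contains an $X$-logical with probability tending to one.
Then the bit-flip threshold is at most $p/2$, and the postselected threshold is at most $p/(1+p)$.
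\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:compare}.
\end{IEEEproof}

\begin{theorem}
\label{thm:small}
Let $m\ge3$ be odd, and let $p_m=\sqrt{2\log(m)/m}$.
As $L\to\infty$, the codes $\mathcal Q(m,L)$ have erasure threshold at most $p_m$, bit-flip threshold at most $p_m/2$, and postselected threshold at most $p_m/(1+p_m)$.
For $m=5$, the erasure threshold is at most $0.44$.
\end{theorem}
\begin{IEEEproof}
Let $\mathcal H$ be the event that $(1,0)\in V$, and let $\mathcal U$ be the event that $V$ contains a pair with $j=1$.
Then $V=\F^2$ exactly when both occur, and $V=0$ exactly when neither does.
So the hypothesis of Lemma~\ref{lem:perc} is equivalent to $\Pr(\mathcal U)>\Pr(\mathcal H^c)$.

Consider the cell of the identity, and let $P_k=\{z^k,z^kt\}$ for $k\in\Z_m$.
In the first block, these $m$ disjoint pairs are horizontal pieces.
Hence $\Pr(\mathcal H^c)\le(1-p^2)^m$.

Let $\mathcal U_k$ be the event that $P_k$ is fully erased in the second block, and that each of $P_k$ and $P_{k+1}$ has an erased qubit in the first block.
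It implies $\mathcal U$, because every vector $z^k(t^i+t^jz,\,1+t)$ is a vertical piece plus horizontal pieces.
With $\gamma=1-(1-p)^2\ge p$, we have $\Pr(\mathcal U_k)=p^2\gamma^2$.
At $p=p_m$, therefore,
\begin{align*}
\Pr(\mathcal U)\ge p^4>m^{-2}\ge(1-p^2)^m .
\end{align*}
The first three claims now follow from Lemmas~\ref{lem:perc} and~\ref{lem:compare}.

For $m=5$, five of the ten intersections $\mathcal U_k\cap\mathcal U_l$ have probability $p^4\gamma^3$, and the other five have probability $p^4\gamma^4$.
At $p=0.44$, Bonferroni's inequality gives
\begin{align*}
\Pr(\mathcal U)\ge5p^2\gamma^2-5p^4(\gamma^3+\gamma^4)>0.353,
\end{align*}
whereas $(1-p^2)^5<0.342$.
\end{IEEEproof}

\section{Discussion}
\label{sec:disc}

\subsection{Comparison with the Work of Dumer, Kovalev, and Pryadko}
The argument of~\cite{DKP} grows a circuit one bit at a time.
It selects an unsatisfied check and branches over the $w-1$ other bits of that check, which bounds the growth rate of the number of circuits by $w-1$.
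Proposition~\ref{prop:torus}(b) replaces this rate by $4q+o(1)$.
A union bound would then give the erasure threshold $1/(4q)$, and the direct probability estimate gains another factor of two.

For two-block codes, our erasure bound is the stronger one when $w\ge6$, and our bit-flip bound is the stronger one when $w\ge10$.
The bounds of~\cite{DKP} have the advantage of requiring no symmetry.
In particular, they show that the thresholds of $\mathcal Q(m,L)$ are positive for every fixed $m$.

\subsection{Conditions of Theorem~\ref{thm:main}}
Some condition on the distance is needed.
For the toric code on an $L\times2^{L^2}$ torus, some ring of length $L$ is fully erased with high probability at every $p>0$.

Theorem~\ref{thm:small} shows that invariance under an arbitrary abelian group cannot replace invariance under $\Z^D$.
In our proof, the step that fails is the existence of an invariant order.
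The construction exploits the nilpotent element $1+t$.
It consists of a toric code folded into two layers, in which the string that runs along both layers is much easier to erase than a string in one layer.
This is analogous to the splitting of the self-dual transition in the Ashkin-Teller model~\cite[Section 12.9]{Baxter}.
It does not contradict the conditional statements of~\cite{English}, but it shows that their uniqueness assumption can fail for bivariate bicycle codes of bounded weight.

We do not determine the exact erasure threshold for fixed polynomials.
It lies between $1/4$ and the no-cloning bound $1/2$.
Whether it equals $1/2$ for the polynomials of~\cite{Bravyi}, or for Haah's code, remains open.

\subsection{Beyond CSS Codes}
For a translation-invariant stabilizer code with $q$ qubits per site, let $H$ have $3q$ columns, namely the syndromes of the three Pauli errors on each qubit.
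Every logical operator then contains a circuit of $H^\Gamma$ that is itself a logical operator, and whose bits lie on distinct qubits.
By Proposition~\ref{prop:torus}(b), the expected number of such circuits of size $\omega$ on erased qubits is at most $2N^2(12qpe^\delta)^\omega$.
Under the hypotheses of Theorem~\ref{thm:main} on the tori and the distance, the erasure threshold is therefore at least $1/(12q)$.

\section{Conclusion}
\label{sec:concl}
We have shown that a translation-invariant CSS code of superlogarithmic distance has a threshold bounded below in terms of its number of qubits per site alone.
The underlying fact is that every syndrome has at most $2(4q)^\omega$ minimal solutions of size $\omega$, and that large minimal solutions are exponentially unlikely to be erased when $qp<1/2$.

For abelian two-block codes, this gives an erasure threshold of at least $1/4$ when the polynomials are fixed, or when the weight is bounded and the groups have no small subgroups.
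Without such a hypothesis there is no common lower bound, and self-duality does not determine the threshold.

\appendices

\section{Proof of Lemma~\ref{lem:moment}}
\label{app:moment}
Fix $\rho\in(0,1/2)$ and an integer $K\ge1$.
We let the erasure probability be $u/q$ and increase $u$ from $0$ to $\rho$.
The law of $Y$ depends on $u$, and $\Pr(Y\ge1)=u$.

Put $\kappa=1/(2\rho)>1$ and
\begin{align*}
\lambda(u)=\log\frac{\kappa(1-\kappa u)}{1-u},\qquad
\lambda'(u)=\frac1{1-u}-\frac{\kappa}{1-\kappa u}.
\end{align*}
This function decreases to $\lambda(\rho)=-\log(4\rho(1-\rho))>0$.
For $\lambda=\lambda(u)$ and $k\ge1$, define
\begin{align*}
\psi(k)=e^{\lambda\min(k,K)},\qquad\theta(k)=\min(k,K)\,\psi(k),
\end{align*}
and set $\psi(0)=\theta(0)=0$.
Both functions are nondecreasing, and $\theta=\partial\psi/\partial\lambda$.
Let $g(u)=\E\psi(Y)$ and $g_1(u)=\E\theta(Y)$.
We will show that
\begin{align}
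\label{eq:goal}
g(u)\le\kappa u\qquad\text{for }0\le u\le\rho .
\end{align}
The lemma follows by taking $u=\rho$ and letting $K\to\infty$.

\emph{Adding one bit.}
Let $\Psi(S)=\sum_C|C|\psi(|C|)$, summed over the clusters of $S$.
For $j\notin S$, reduce $h_j$ by $S$.
Let $c_1,\dots,c_\tau$ be the sizes of the absorbed clusters, and let $c=1+\sum_kc_k$.
By~\eqref{eq:separated}, the set $A\cup\{j\}$ and the remaining clusters of $S$ form a separated partition of $S\cup\{j\}$.
The clusters of $S\cup\{j\}$ refine this partition, and $\psi$ is nondecreasing.
Hence $\Delta_j=\Psi(S\cup\{j\})-\Psi(S)$ satisfies
\begin{align*}
\Delta_j\le\psi(c)+\sum_{k=1}^\tau c_k\big(\psi(c)-\psi(c_k)\big).
\end{align*}
The terms with $c_k\ge K$ vanish, so
\begin{align}
\label{eq:crude}
\Delta_j\le e^{\lambda K}(1+K\tau).
\end{align}
Since $\psi(c)\le e^\lambda\prod_l\psi(c_l)$, we also have
\begin{align}
\label{eq:fine}
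\Delta_j\le e^\lambda\prod_{l}\psi(c_l)+\sum_k\theta(c_k)\Big(e^\lambda\prod_{l\ne k}\psi(c_l)-1\Big).
\end{align}

The right side of~\eqref{eq:fine} does not decrease when some $c_k$ is increased or when a positive entry is appended.
For $S=E_M\setminus\{j\}$, Lemma~\ref{lem:reduction}(b) therefore lets us bound its mean by substituting $Y_1,\dots,Y_{\tau^*}$ for $c_1,\dots,c_\tau$.
If $g<1$, then summing over the values $n$ of $\tau^*$ gives
\begin{align}
\E\Delta_j&\le(1-u)\sum_{n\ge0}\Big(e^\lambda g^n+ng_1\big(e^\lambda g^{n-1}-u^{n-1}\big)\Big)\nonumber\\
&=\frac{e^\lambda(1-u)}{1-g}+g_1\left(\frac{e^\lambda(1-u)}{(1-g)^2}-\frac1{1-u}\right).
\label{eq:mean}
\end{align}
In all cases, \eqref{eq:crude} and $\E\tau^*=u/(1-u)\le1$ give $\E\Delta_j\le e^{\lambda K}(1+K)$.
Let $\bar\Delta(u)$ be the right side of~\eqref{eq:mean} when $g(u)\le3/4$, and let it be $e^{\lambda K}(1+K)$ otherwise.
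Then $\E\Delta_j\le\bar\Delta(u)$ for all $j$ and $M$.

\emph{Integrating.}
The function $\E\Psi(E_M)$ vanishes at $u=0$, and its derivative in $u$ is
\begin{align*}
\frac1q\sum_{j\in B_M}\E\Delta_j+\lambda'(u)\,\E\sum_C|C|\theta(|C|).
\end{align*}
Integrate this expression, divide by $(2M+1)^D$, and let $M\to\infty$.
Lemma~\ref{lem:conservation}(a) and bounded convergence give
\begin{align}
\label{eq:integral}
g(u)\le\int_0^u\big(\bar\Delta(v)+\lambda'(v)g_1(v)\big)\,dv .
\end{align}
By the choice of $\lambda$, we have $e^\lambda(1-u)=\kappa(1-\kappa u)$.
So, at a point $u$ where $g\le3/4$, the integrand equals
\begin{align*}
\kappa\,\frac{1-\kappa u}{1-g}+\kappa g_1\left(\frac{1-\kappa u}{(1-g)^2}-\frac1{1-\kappa u}\right).
\end{align*}
This expression is increasing in $g$ and equals $\kappa$ at $g=\kappa u$.
Since $0\le g_1\le K\kappa^K$, it is at most $\kappa+C_0(g-\kappa u)_+$, for a constant $C_0$ that depends only on $K$ and $\rho$.
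At a point where $g>3/4$, the integrand is at most $\kappa^K(1+K)$, while $g-\kappa u\ge1/4$.
The same bound therefore holds there after enlarging $C_0$.
Now~\eqref{eq:integral} gives
\begin{align*}
(g(u)-\kappa u)_+\le C_0\int_0^u(g(v)-\kappa v)_+\,dv .
\end{align*}
Since $g$ is bounded, Gr\"onwall's inequality proves~\eqref{eq:goal}.

\section{Proof of Proposition~\ref{prop:torus}}
\label{app:torus}
Write $G=\Z^D/\Gamma$.
Let $\xi\in(0,\delta)$ be a small constant to be chosen below, and put $\eta=\xi/(2D)$.

\emph{A large region that lifts.}
Let $P$ be the Voronoi cell of $\Gamma$.
It is convex, has volume $|G|$, and contains the ball of radius $\sys(\Gamma)/2$ about the origin.
Let $\Phi$ be the set of integer points in the interior of $P$.
The projection to $G$ is injective on $\Phi$.
Let $\Phi^\circ=\Z^D\cap(1-\eta)P$, and assume that $\eta\sys(\Gamma)>2(r+1)\sqrt D$.
Then every integer point within $\ell^\infty$ distance $r$ of $\Phi^\circ$ lies in $\Phi$.
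Also, the unit cubes centered at the points of $\Phi^\circ$ cover $(1-2\eta)P$.
Hence
\begin{align*}
|\Phi^\circ|\ge(1-2\eta)^D|G|\ge(1-\xi)|G| .
\end{align*}

\emph{Cutting a circuit.}
Fix a representative $v\in\Z^D$ of each element of $G$, and let $T$ be a circuit of size $\omega\ge2$.
By averaging, there is a $v$ such that at most $\xi\omega$ bits of $T$ lie outside the projection of $(\Phi^\circ+v)\times[q]$.
Let $U$ be the set of these bits or, if there are none, a single bit of $T$.
Then $T\setminus U$ is a nonempty proper subset of $T$, so its columns are independent.
It lifts to a set $T'\subseteq(\Phi^\circ+v)\times[q]$.

The columns of $T'$ are supported in $(\Phi+v)\times[s]$, where the projection is injective.
They are therefore independent, and $\sigma=\partial T'$ is the unique vector on that set that projects to the syndrome of $U$.
Thus $T'$ is a minimal solution for a nonzero vector $\sigma$ that is determined by $(U,v)$.
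Its size is $\omega-|U|\ge(1-\delta)\omega-1$.

\emph{Counting the pairs $(U,v)$.}
Call two bits adjacent if they share a check.
A circuit is connected, so some walk of fewer than $2\omega$ steps visits all of $T$.
Each step changes the site by the projection of a vector in $[-2r,2r]^D$.
List the bits of $U$ in the order of first visit, and let $k=|U|-1\le\xi\omega$.
Then $U$ is determined by its first bit, by $k$ labels in $[q]$, and by $k$ vectors in $\Z^D$ of total $\ell^1$ norm at most $4rD\omega$.
So the number of possible sets $U$ is at most
\begin{align*}
&N\sum_{0\le k\le\xi\omega}(2^Dq)^k\binom{4rD\omega+Dk}{Dk}\\
&\qquad\le N\,(2^Dqe)^{\xi\omega}\left(\frac{e(4r+1)}{\xi}\right)^{D\xi\omega}.
\end{align*}
This is at most $Ne^{\delta\omega}$ once $\xi$ is small enough in terms of $\delta$, $D$, $q$, and $r$.
Hence there are at most $N^2e^{\delta\omega}$ pairs $(U,v)$.

For each pair, the erased bits in the projection of $(\Phi^\circ+v)\times[q]$ lift to independent erasures.
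Theorem~\ref{thm:tail}(a) and a union bound now prove a).
Since $T$ is determined by $U$ and $T'$, Theorem~\ref{thm:tail}(b) proves b).

\section{Proofs from Section~\ref{sec:apps}}

\subsection{Proof of Theorem~\ref{thm:prime}}
\label{app:prime}
It suffices to show that every subsequence has a further subsequence on which the failure probability vanishes.
So we may assume that $a_n$ and $b_n$ have fixed numbers of terms, $w$ in total.
Let $G_n'$ be the subgroup generated by these terms.
They define a surjection $\Z^w\to G_n'$, whose kernel we call $\Gamma_n$.
The $n$-th code is a direct sum of $[G_n:G_n']$ copies of the code over $G_n'$, and both codes have distance $d_n$.

By a diagonal argument, we may assume that each $v\in\Z^w$ eventually lies in all or in none of the $\Gamma_n$.
The vectors of the first kind form a subgroup $\Gamma_\infty$.
It is finitely generated, so $\Gamma_\infty\subseteq\Gamma_n$ for large $n$.
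Suppose that $kv\in\Gamma_\infty$ for some $k\ge1$.
For large $n$, the integer $k$ is coprime to $|G_n|$, so $v\in\Gamma_n$.
Thus $\Z^w/\Gamma_\infty$ is torsion-free, and hence isomorphic to $\Z^D$.
Here $D\ge1$, because $d_n\to\infty$.

The codes over $G_n'$ are now the reductions of two fixed elements of $\F[\Z^D]$ modulo $\Gamma_n/\Gamma_\infty$.
Every nonzero vector of $\Z^D$ eventually lies outside these subgroups, so $\sys(\Gamma_n/\Gamma_\infty)\to\infty$.
Theorem~\ref{thm:main} with $q=2$, and a union bound over the copies, give a failure probability of $O(N_n^2e^{-cd_n})=o(1)$.

\subsection{Proof of Lemma~\ref{lem:perc}}
\label{app:perc}
We use the following theorem of Bollob\'as and Riordan~\cite[Theorem 2.1 and Example 1.2]{BR}.
In each upward triangle of the triangular lattice, choose a partition of the three vertices, independently and with a common law, and join the vertices in each part.
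Suppose that the probability of joining all three vertices is less than the probability of joining none.
Then there is an $\alpha>0$ such that the component of any vertex has at least $k\ge2$ vertices with probability at most $e^{-\alpha k}$.
(Such a law is strictly dominated by the self-dual law in which both probabilities are replaced by their average.)

Regard each $V$ as a space of vectors on the two edges that lead right and up from its cell.
Let $\mathcal V$ be the direct sum of these spaces, and let $\mathcal Z$ be the cycle space of the $L\times L$ square torus.
Let $\chi$ be the set of horizontal edges from column $0$ to column $1$.

Suppose first that some $c\in\mathcal V\cap\mathcal Z$ has $\langle\chi,c\rangle=1$.
Then $E$ contains a sum $(u,v)$ of pieces whose parities, cell by cell, are given by $c$.
Its syndrome is zero, by~\eqref{eq:hor} and~\eqref{eq:ver}.
A vertical piece contributes nothing to $\pi(u)$, and a horizontal piece contributes $\pi(g)(1+t)$.
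So the number of terms of $\pi(u)$ with $x$-exponent $0$ has the parity of $\langle\chi,c\rangle$, which is odd.
For a stabilizer, $\pi(u)$ is a multiple of $1+y$, and this number is even.
Hence $(u,v)$ is a logical.

Suppose next that there is no such $c$.
Then $\chi\in(\mathcal V\cap\mathcal Z)^\perp=\mathcal V^\perp+\mathcal Z^\perp$.
So some $c'\in\mathcal V^\perp$ differs from $\chi$ by an edge cut, which means that $c'$ is a homologically nontrivial cycle of the dual torus.

The duals of the two edges of a cell form a path through three dual vertices.
Up to an affine map, these triples are the upward triangles of a triangular lattice.
The three nonzero vectors on the two dual edges are paths that link the three pairs of vertices.
Thus $V^\perp$ defines a partition of its triangle.
It joins all three vertices when $V=0$, and none when $V=\F^2$.
By hypothesis, the theorem above applies to this law.

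The cycle $c'$ is a sum of such links, at most one from each triangle, so these links contain a noncontractible closed path.
Each link changes each coordinate by at most one.
Hence some vertex is joined to the boundary of the box of radius $\lfloor L/3\rfloor$ around it.
For large $L$, the model in this box has the same law as in the plane.
The second case therefore has probability at most $L^2e^{-\alpha L/3}$.

\subsection{Proof of Lemma~\ref{lem:compare}}
\label{app:compare}
The hypothesis remains true when $p$ is increased, so it suffices to show failure at the two stated noise levels.
Let $\mathcal K(E)$ be the space of vectors with zero syndrome that are contained in $E$.
If it contains a logical, then each class modulo stabilizers makes up at most half of any coset of $\mathcal K(E)$.

Bit flips of probability $p/2$ can be generated by choosing a uniformly random subset of $E$.
Given $E$ and the syndrome, the error is uniform on a coset of $\mathcal K(E)$.
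So every decoder fails with probability at least $1/2-o(1)$.

Now let $\epsilon=p/(1+p)$.
Conditioned on zero syndrome, the error $F$ has probability proportional to $p^{|F|}$.
Following Edwards and Sokal~\cite{ES}, give each pair $(E,F)$ with $F\in\mathcal K(E)$ a probability proportional to $p^{|E|}(1-p)^{N-|E|}$.
Then $F$ has the required law, and given $E$ it is uniform on $\mathcal K(E)$.
The law of $E$ is the product measure reweighted by the nondecreasing function $|\mathcal K(E)|$.
By Harris's inequality, $E$ still contains a logical with probability $1-o(1)$.
Hence $F$ is a logical with probability at least $1/2-o(1)$.

\end{document}
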